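\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\n}{{\bf n}}
\newcommand{\rr}{{\bf r}}
\newcommand{\bb}{{\bf b}}
\newcommand{\mm}{{\bf m}}
\newcommand{\uu}{{\bf u}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Proof}{\noindent{\bf Proof}\ }
\newtheorem{theorem}{Theorem}

\begin{document}
\title{On Invariant Measures of General\\ Quantum Iterated Function Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Operators $g_1,\dots,g_N$ on $\bC^n$ define a random iteration on the projective space, in which $g_i$ is selected with probability proportional to $\|g_ix\|^2$. We study its invariant measures without assuming that $\sum g_i^\star g_i$ is a multiple of the identity. On the Bloch sphere every non-commuting family of positive operators has a unique invariant measure, which is approached exponentially fast. This fails in every higher dimension, and it fails without positivity. For arbitrary operators we extend the known uniqueness criterion for quantum trajectories, and we show that uniqueness is in general undecidable.
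\end{abstract}

\section{Introduction}
When several detectors watch non-commuting observables of one quantum system, each click changes the state, and the new state sets the odds for the next click. The states perform a random iteration, whose statistics is described by an invariant measure. Jadczyk \cite{jad04} called this process a Quantum Iterated Function System (QIFS). For six spin detectors at the vertices of an octahedron he obtained uniqueness of the invariant measure from a numerical estimate, and he posed uniqueness for a general QIFS as an open problem.

The octahedron is balanced: the total weight $\sum\|g_ix\|^2$ of its detectors does not depend on the state $x$. A balanced QIFS is a quantum trajectory, and its invariant measures are by now well understood \cite{bfpp,bps}. The definition in \cite{jad04}, however, allows arbitrary directions on the sphere and, later, arbitrary operators. The weights are then divided by their state-dependent sum. This destroys the martingale on which the theory of quantum trajectories rests.

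In this paper we treat the general problem. Theorem \ref{th:crit} classifies the invariant measures, in any dimension, under a condition that reduces in the balanced case to that of \cite{bfpp}. Theorem \ref{th:sphere} shows that on the Bloch sphere the condition holds for all non-commuting positive operators. This settles the problem for every configuration of spin detectors, with arbitrary and unequal strengths. Theorems \ref{th:tree} and \ref{th:pos} show that neither positivity nor the restriction on the dimension can be removed. Theorem \ref{th:undec} shows that no algorithm decides the remaining cases.

\section{The projective space as the stage}
Let $X=CP^{n-1}$, $n\geq2$. We use the same letter for a ray and for a unit vector on it, and we put $d(x,y)=\|x\wedge y\|\leq1$. Let $g_1,\dots,g_N$ be operators on $\bC^n$, possibly singular, such that $\Lambda=\sum g_i^\star g_i$ is invertible. The QIFS consists of the maps and probabilities
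\be
w_i(x)=\frac{g_ix}{\|g_ix\|},\qquad p_i(x)=\frac{\|g_ix\|^2}{t(x)},\qquad t(x)=\langle x,\Lambda x\rangle .
\ee
Its transfer operator is $Tf(x)=\sum_ip_i(x)f(w_i(x))$. Terms of probability zero are always omitted. Since $p_i$ tends to zero where $w_i$ ceases to be defined, $T$ preserves continuous functions. An {\it invariant measure} is a probability measure with $T^\star\mu=\mu$.

For a word $\alpha=(i_1,\dots,i_k)$ let $g_\alpha=g_{i_k}\cdots g_{i_1}$, and let $\alpha x$ be the ray of $g_\alpha x$. If $x=x_0,x_1,\dots,x_k=\alpha x$ are the states visited, the probability of $\alpha$ is
\be
P_x(\alpha)=\frac{\|g_\alpha x\|^2}{W_x(\alpha)},\qquad W_x(\alpha)=\prod_{j=0}^{k-1}t(x_j).\label{eq:P}
\ee
We write $\bE_x$ for the expectation, and $W_k$ for the random variable $W_x(\alpha)$, $|\alpha|=k$.

By an {\it invariant set} we mean a non-empty closed $K\subset X$ such that $w_i(x)\in K$ whenever $x\in K$ and $p_i(x)>0$. Supports of invariant measures are invariant sets. Conversely, if $y_k\in K$, every weak limit point of
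\be
\frac1k\sum_{j<k}T^{\star j}\delta_{y_k},\qquad k\to\infty,\label{eq:KB}
\ee
is an invariant measure carried by $K$ (the Krylov--Bogolyubov argument).

An {\it invariant subspace} is a subspace $E\neq0$ with $g_iE\subset E$ for all $i$. Its projective space $\bP(E)$ is an invariant set, and the linear span of an invariant set is an invariant subspace. The family is {\it irreducible} if $\bC^n$ is the only invariant subspace, and {\it strongly irreducible} if no finite union of proper non-zero subspaces is preserved. It is {\it proximal} if some $g_\alpha$ has a simple eigenvalue that exceeds all the others in modulus.

\subsection{The Bloch sphere}
For $n=2$ we identify $x$ with $\rr\in S^2$ by $xx^\star=\frac12(I+\sigma(\rr))$, where $\sigma(\rr)=\sum r_j\sigma_j$ and $\sigma_j$ are the Pauli matrices. A positive (semidefinite) operator has the form
\be
g_i=a_iI+\sigma(\bb_i),\qquad |\bb_i|\leq a_i .\label{eq:gi}
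\ee
The detectors of \cite{jad04} have $a_i=1/2$ and $\bb_i=\epsilon\,\n_i/2$, with $\n_i\in S^2$. They are balanced exactly when $\sum\n_i=0$. Multiplying Pauli matrices we get
\begin{align}
\|g_ix\|^2&=a_i^2+|\bb_i|^2+2a_i\,\bb_i\cdot\rr,\label{eq:b1}\\
\|g_ix\|^2\,w_i(\rr)&=(a_i^2-|\bb_i|^2)\,\rr+2(a_i+\bb_i\cdot\rr)\,\bb_i .\label{eq:b2}
\end{align}

\section{Transfer Operator and Invariant Measures}
Following \cite{bfpp}, we measure contraction by the submultiplicative sequence
$$D_k=\sum_{|\alpha|=k}\|\wedge^2g_\alpha\|,\qquad D=\lim_kD_k^{1/k}=\inf_kD_k^{1/k}.$$
For $n=2$ we have $D=\sum|\det g_i|$. Our condition is
\be
\int\log t\;d\mu>\log D\quad\text{for every invariant measure }\mu .\tag{C}
\ee
It holds, for instance, if the least eigenvalue of $\Lambda$ exceeds $D_k^{1/k}$ for some $k$. This is an open condition on the operators.

Let $|f|_\gamma$ be the H\"older seminorm of exponent $\gamma$, and let $\|f\|_\gamma=\|f\|_\infty+|f|_\gamma$ be the norm of $C^\gamma$. We will use the theorem of Ionescu-Tulcea and Marinescu \cite{itm,hh} in the following form: {\it Let $T$ be a Markov operator on the continuous functions on a compact metric space. Suppose that, for some $\theta<1$ and all $k$,
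\be
|T^kf|_\gamma\leq C\theta^k|f|_\gamma+C\|f\|_\infty .\label{eq:DF}
\ee
Then $T$ has finitely many eigenvalues $\zeta_j$ of modulus one on $C^\gamma$, and $T^k=\sum_j\zeta_j^k\Pi_j+S^k$, where the $\Pi_j$ are finite rank projections on the eigenspaces and $\|S^k\|$ decays exponentially.}

\begin{theorem}\label{th:crit}
Assume {\rm (C)}.

{\rm (a)} There are finitely many minimal invariant subspaces $E$. Each $\bP(E)$ carries exactly one invariant measure $\mu_E$, and every invariant measure is a convex combination of these. Thus the invariant measure is unique if and only if the minimal invariant subspace is unique.

{\rm (b)} If the invariant measure $\mu$ is unique, there are $\gamma,\theta\in(0,1)$, $C>0$ and an integer $q\geq1$ such that
\be
\Big\|\frac1q\sum_{j=0}^{q-1}T^{k+j}f-\int f\,d\mu\Big\|_\infty\leq C\theta^k\|f\|_\gamma\qquad(f\in C^\gamma,\ k\geq0).\label{eq:mix}
\ee
One can take $q=1$ if the support of $\mu$ contains an eigenvector of some $g_i$ with a non-zero eigenvalue.
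\end{theorem}

\Proof {\it Step 1: contraction.} The invariant measures form a compact set, so we can choose a real $b$ with $\log D<b<\min_\mu\int\log t\,d\mu$. For all large $\ell$,
$$D_\ell<e^{\ell b},\qquad \min_x\bE_x\log W_\ell>\ell b .$$
Indeed $\bE_x\log W_\ell=\sum_{j<\ell}T^j(\log t)(x)$, so if the second inequality failed infinitely often, (\ref{eq:KB}) would give an invariant measure with $\int\log t\,d\mu\leq b$. Fix such an $\ell$. The variable $Y=\log W_\ell-\ell b$ is bounded, and $e^{-\beta Y}\leq1-\beta Y+\beta^2Y^2$ for small $\beta>0$. Hence we can fix $\beta>0$ such that $M_k=\sup_x\bE_xW_k^{-\beta}$ satisfies $M_\ell<e^{-\beta\ell b}$. By the Markov property $M_k$ is submultiplicative. Put $\gamma=\beta/(1+\beta)$, so that $\beta(1-\gamma)=\gamma$. The submultiplicative sequence $D_k^\gamma M_k^{1-\gamma}$ is less than $1$ at $k=\ell$. It is therefore bounded by $C\theta^k$ with $\theta<1$.

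Let $x,y\in X$. For words with $g_\alpha x\neq0\neq g_\alpha y$ put
$$\pi_\alpha=\sqrt{P_x(\alpha)P_y(\alpha)},\qquad U_\alpha=\sqrt{W_x(\alpha)W_y(\alpha)},\qquad \rho_\alpha=\frac{\|\wedge^2g_\alpha\|}{\|g_\alpha x\|\,\|g_\alpha y\|}.$$
By (\ref{eq:P}), $\pi_\alpha\rho_\alpha U_\alpha=\|\wedge^2g_\alpha\|$. By the Cauchy--Schwarz inequality, $\sum_{|\alpha|=k}\pi_\alpha U_\alpha^{-\beta}\leq M_k$. H\"older's inequality now gives
\be
\sum_{|\alpha|=k}\pi_\alpha\rho_\alpha^\gamma=\sum_{|\alpha|=k}(\pi_\alpha\rho_\alpha U_\alpha)^\gamma(\pi_\alpha U_\alpha^{-\beta})^{1-\gamma}\leq D_k^\gamma M_k^{1-\gamma}\leq C\theta^k.\label{eq:key}
\ee

{\it Step 2: the inequality (\ref{eq:DF}).} For functions $F\geq0$ on $X\times X$ let
$$QF(x,y)=\sum_i\sqrt{p_i(x)p_i(y)}\,F(w_i(x),w_i(y)).$$
Since $d(\alpha x,\alpha y)\leq\rho_\alpha d(x,y)$, (\ref{eq:key}) gives $Q^kd^\gamma\leq C\theta^kd^\gamma$. The $p_i$ are Lipschitz, so $\sum|p_i(x)-p_i(y)|\leq C_1d(x,y)^\gamma$. Write $\Delta f(x,y)=|f(x)-f(y)|$. Separating the common part $\min(p_i(x),p_i(y))$ of the two probabilities, we obtain $\Delta(Tf)\leq Q\Delta f+C_1\|f\|_\infty d^\gamma$. By induction,
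$$\Delta(T^kf)\leq Q^k\Delta f+C_1\|f\|_\infty\sum_{j<k}Q^jd^\gamma .$$
This proves (\ref{eq:DF}), on $X$ and equally on every invariant set.

{\it Step 3: if $K,K'$ are invariant sets and some $y\in K'$ lies in the span of $K$, then $K\cap K'\neq\emptyset$.} For $x=y$ the $\pi_\alpha$ in (\ref{eq:key}) sum to one. So there is a sequence of words with $g_\alpha y\neq0$ and $\|\wedge^2g_\alpha\|/\|g_\alpha y\|^2\to0$. Write $y=\sum c_jz_j$ with $z_j\in K$, and put $c=\sum|c_j|$. For each word there is a $j$ with $\|g_\alpha y\|\leq c\|g_\alpha z_j\|$, and then
$$d(\alpha z_j,\alpha y)\leq c\,\|\wedge^2g_\alpha\|/\|g_\alpha y\|^2\to0 .$$
As $\alpha z_j\in K$ and $\alpha y\in K'$, the two compact sets meet.

In particular, every invariant set meets $\bP(E)$ for some minimal $E$, because its span contains such an $E$. Also, any two invariant subsets of $\bP(E)$, with $E$ minimal, meet, because both span $E$.

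{\it Step 4: proof of (a).} Let $\Pi$ be the projection for the eigenvalue $1$. It is the limit of the Ces\`aro means of $T^k$, so $\int f\,d\mu=\int\Pi f\,d\mu$ for invariant $\mu$. Let $f\in C^\gamma$ be real and $h=\Pi f$. Since $Th=h$, the points of an invariant set at which $h$ attains its maximum on that set form an invariant set, and the same holds for the minimum. By Step 3, $h$ is constant on $\bP(E)$ for each minimal $E$. So $\bP(E)$ carries exactly one invariant measure $\mu_E$, and the constant is $\int f\,d\mu_E$.

The sets $\bP(E)$ are disjoint, so the $\mu_E$ are linearly independent. They all factor through $\Pi$, hence there are finitely many. Suppose that $\int f\,d\mu_E=0$ for all $E$. The maximum set and the minimum set of $h$ on $X$ each meet some $\bP(E)$, so $h=0$, and $\int f\,d\mu=0$ for every invariant $\mu$. Thus $\mu$ is a linear combination of the $\mu_E$. Its coefficients are $\mu(\bP(E))\geq0$.

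{\it Step 5: proof of (b).} Now $\Pi f=\int f\,d\mu$. Let $Tf=\zeta f$ with $|\zeta|=1$ and $0\neq f\in C^\gamma$. The set $K$ on which $|f|$ is maximal is invariant, and $f(w_i(x))=\zeta f(x)$ for $x\in K$, $p_i(x)>0$. So each power $f^j$ is an eigenfunction on $K$, with eigenvalue $\zeta^j$. There are only finitely many such eigenvalues, so $\zeta$ is a root of unity. Taking for $q$ a common order of the $\zeta_j$ we get (\ref{eq:mix}). Finally, $K$ carries an invariant measure, so it contains the support of $\mu$. If a point $x$ of the support has $w_i(x)=x$ and $p_i(x)>0$, then $\zeta=1$. $\Box$

\section{Arbitrary detectors on $S^2$}
On the sphere, an invertible $g_i$ induces a conformal map with scale factor $|w_i'|=|\det g_i|/\|g_ix\|^2$. The mean factor at $\rr$ is therefore
$$\sum_ip_i(\rr)|w_i'(\rr)|=D/t(\rr).$$
For balanced detectors it is the constant $(1-\epsilon^2)/(1+\epsilon^2)$. Otherwise it can exceed one. For three detectors along the positive coordinate axes, with $\epsilon<1/\sqrt3$, all three maps expand at $\rr=-(1,1,1)/\sqrt3$. So the contraction conditions of \cite{bdeg}, as applied in \cite{jad04}, fail. It turns out that an invariant measure cannot give much weight to such points.

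\begin{theorem}\label{th:sphere}
Let $g_1,\dots,g_N$ be positive operators on $\bC^2$ with $\Lambda$ invertible. The invariant measure is unique if and only if the $g_i$ do not all commute. In that case (\ref{eq:mix}) holds with $q=1$ and, in the notation (\ref{eq:gi}),
\be
\int\frac{d\mu}{t}\leq\Big(D+\frac32\sum_i|\bb_i|^2\Big)^{-1}.\label{eq:bound}
\ee
\end{theorem}

\Proof Commuting $g_i$ have two common eigenvectors, which give two invariant Dirac measures. Suppose that they do not all commute. Then the family is irreducible, and the $\bb_i$ do not lie on one line through the origin. Put
$$\kappa=2\sum|\bb_i|^2>0,\qquad \mm=2\sum a_i\bb_i .$$
We have $D=\sum(a_i^2-|\bb_i|^2)$ and, by (\ref{eq:b1}), $t(\rr)=D+\kappa+\mm\cdot\rr$. We apply $T$ to the function $f(\rr)=\mm\cdot\rr$. By (\ref{eq:b2}),
\begin{align}
t\,(Tf-f)&=|\mm|^2-(\mm\cdot\rr)^2-\kappa\,\mm\cdot\rr+2\sum_i(\bb_i\cdot\mm)(\bb_i\cdot\rr)\nonumber\\
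&=|\mm\times\rr|^2-2\sum_i(\bb_i\times\mm)\cdot(\bb_i\times\rr).\label{eq:ident}
\end{align}
Let $\mu$ be any invariant measure. Define $\tau^{-1}=\int t^{-1}d\mu$, the probability measure $\nu=\tau t^{-1}\mu$, and its barycenter $\uu=\int\rr\,d\nu$. Then
$$\tau=\int t\,d\nu=D+\kappa+\mm\cdot\uu .$$
The left side of (\ref{eq:ident}) has $\nu$-integral zero. Hence, by Jensen's inequality,
\be
|\mm\times\uu|^2\leq2\sum_i(\bb_i\times\mm)\cdot(\bb_i\times\uu).\label{eq:J}
\ee

We claim that $\mm\cdot\uu\geq-\kappa/4$. Write $A=|\mm||\uu|$ and $B=\mm\cdot\uu$, and assume $B<0$. If $A+B=0$, then $\uu=-s\mm$ with $s>0$ and $\mm\neq0$. The right side of (\ref{eq:J}) is then $-2s\sum|\bb_i\times\mm|^2<0$, which is impossible. So $A+B>0$.

The least eigenvalue of the matrix $\frac12(\mm\uu^T+\uu\mm^T)$ is $(B-A)/2$. Therefore
$$(\bb\times\mm)\cdot(\bb\times\uu)=|\bb|^2B-(\bb\cdot\mm)(\bb\cdot\uu)\leq|\bb|^2(A+B)/2 .$$
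Now (\ref{eq:J}) gives $A^2-B^2\leq\kappa(A+B)/2$, that is, $A-B\leq\kappa/2$. As $A\geq-B$, the claim follows.

Thus $\tau\geq D+3\kappa/4$, which is (\ref{eq:bound}). By Jensen's inequality $\int\log t\,d\mu\geq\log\tau>\log D$. So (C) holds, and Theorem \ref{th:crit} gives uniqueness. Finally, take a non-scalar $g_i$. The support of $\mu$ spans $\bC^2$, so it contains a point whose iterates under $w_i$ converge to the top eigenvector of $g_i$. This eigenvector lies in the support, and so $q=1$. $\Box$

\medskip
In particular, detectors $\frac12(I+\epsilon_i\sigma(\n_i))$ with $0<\epsilon_i\leq1$ have a unique invariant measure as soon as two of the directions $\n_i$ are linearly independent. For a common $\epsilon<1$, (\ref{eq:bound}) reads
$$\int\sum_ip_i|w_i'|\,d\mu\leq\frac{1-\epsilon^2}{1+\epsilon^2/2},$$
whatever the number and the position of the detectors.

\section{Systems with several invariant measures}
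The weight $\|g_ix\|^2$ favors the maps that contract at $x$. We will now see that the division by $t(x)$ can reverse this preference.

\subsection{Without positivity}
\begin{theorem}\label{th:tree}
For every $n\geq2$ there is a strongly irreducible and proximal pair of invertible operators on $\bC^n$ whose QIFS has a continuum of ergodic invariant measures. With three operators, $\Lambda$ can in addition be made arbitrarily close to $I$.
\end{theorem}

\Proof Let $\omega=e^{2\pi{\rm i}/3}$ and
$$R=\begin{pmatrix}\omega&20\\0&1\end{pmatrix},\qquad S=\begin{pmatrix}0&16\\1&0\end{pmatrix}.$$
For $n=2$ we take $g_1=4R$ and $g_2=SR$. For general $n$ we take their $(n-1)$-th symmetric tensor powers, and consider only the invariant sphere of states $\psi^{\otimes(n-1)}$. In the coordinate $z=\psi_1/\psi_2$ we have $Rz=\omega z+20$ and $Sz=16/z$. These maps have orders $3$ and $2$. So $g_1,g_2$ generate, even as a semigroup, the M\"obius group $\Gamma=\langle R,S\rangle$.

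The map $SR$ is loxodromic, since ${\rm Tr}(SR)^2/\det(SR)=-25/\omega$ is not real. This gives proximality. A finite orbit of $\Gamma$ would consist of fixed points of $SR$, so it would have at most two points. They would be fixed by $R$, which has order $3$, and hence by $S$. But $R$ moves the fixed points $\pm4$ of $S$. Every proper algebraic subgroup of $PGL(2,\bC)$ has a finite orbit on the sphere, so $\Gamma$ is Zariski dense. As $SL(2,\bC)$ is connected and its symmetric powers are irreducible, our pair is strongly irreducible.

One step of the chain first applies $R$, arriving at some $z$, and then applies $S$ with a probability $p(z)$ given by
$$\frac{p(z)}{1-p(z)}=\left(\frac{256+|z|^2}{16\,(1+|z|^2)}\right)^{n-1}.$$
Thus $p$ is bounded away from $0$ and $1$, $p\geq1/2$ on the disc $B=\{|z|\leq4\}$, and $p\leq1/9$ for $|z|\geq16$. The discs $RB$ and $R^2B$ have radius $4$ and centers of modulus $20$, so $p\leq1/9$ on both. The map $S$ sends the complement of $B$ into $B$.

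Take $z_0\notin B\cup RB\cup R^2B$. We label the regular tree of degree three as follows. Each vertex gets a triple $(z,Rz,R^2z)$, with one point attached to each of its edges, and the points at the two ends of an edge are exchanged by $S$. The root gets the triple of $z_0$, which avoids $B$. By induction, at any other vertex the point on the edge leading to the root lies in $B$, and the other two lie in $RB$ and $R^2B$. The chain started at $z_0$ lifts to an irreducible chain on the pairs (vertex, edge at that vertex). At each step it turns to the next edge and crosses it with probability $p$.

In three consecutive steps at a vertex other than the root, each edge is offered once. The probability of leaving towards the root during these steps is at least $\frac12(\frac89)^2=\frac{32}{81}$. That of leaving by another edge is at most $1-(\frac89)^2=\frac{17}{81}$. So the next crossing leads towards the root with probability at least $32/49>1/2$, whatever the past. The waiting times between crossings have bounded conditional means. Hence the mean return time to the root is finite, and the lifted chain is positive recurrent.

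Its stationary distribution projects to an invariant measure $\mu$ carried by the countable orbit $\Gamma z_0$. The chain on this orbit is irreducible, so $\mu$ is ergodic. The admissible $z_0$ form a non-empty open set, which meets a continuum of different orbits.

For the last assertion take the family $I,\delta g_1,\delta g_2$ with small $\delta>0$. Its transfer operator $T_\delta$ satisfies
$$T_\delta f-f=\frac{\delta^2t}{1+\delta^2t}\,(Tf-f).$$
So each measure $(1+\delta^2t)t^{-1}\mu$, once normalized, is invariant for $T_\delta$. It is ergodic for the same reason as before. $\Box$

\subsection{Above two dimensions}
\begin{theorem}\label{th:pos}
For every $n\geq3$ there is an irreducible and proximal family of positive operators on $\bC^n$ whose QIFS has more than one invariant measure.
\end{theorem}

\Proof The operators will be real, so the real projective space will carry an invariant measure. We will make the real states repelling, and obtain a second one.

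For $i=1,\dots,n$ let $e_i=(\cos\frac{\pi i}n,\sin\frac{\pi i}n)^T$. The Bloch vectors $\n_i$ of the $e_i$ are equally spaced on the great circle $r_2=0$. Put $h_i=I-\frac14\sigma(\n_i)$; these matrices are real and positive definite. For $\varphi\in\bC^2$ with Bloch vector $\rr$, $r_2\neq0$, put $Y(\varphi)=-\log|r_2|\geq0$. We have $r_2=2\,{\rm Im}(\bar\varphi_1\varphi_2)/\|\varphi\|^2$. Hence, for every real invertible $G$,
\be
Y(G\varphi)-Y(\varphi)=\log\frac{\|G\varphi\|^2}{|\det G|\,\|\varphi\|^2}.\label{eq:Y}
\ee
For $G=h_i$ this equals $\log\frac{17-8\,\n_i\cdot\rr}{15}\leq\frac{2-8\,\n_i\cdot\rr}{15}$. Since $\sum\n_i=0$ and $\sum(\n_i\cdot\rr)^2=n(1-r_2^2)/2$, we get
\be
\sum_{i=1}^n\frac{1+\n_i\cdot\rr}{n}\,\big(Y(h_i\varphi)-Y(\varphi)\big)\leq\frac{4r_2^2-2}{15}\leq-\frac1{15}\qquad\text{if }|r_2|\leq\frac12.\label{eq:drift}
\ee

{\it The operators.} Choose unit vectors $v_1,\dots,v_n$ that span $\bR^{n-2}$. With large constants $M$ and $L$, define real $n\times2$ matrices and positive operators by
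$$V_0=\begin{pmatrix}I\\0\end{pmatrix},\quad V_i=\begin{pmatrix}h_i^{1/2}\\ M\,v_ie_i^Th_i^{-1/2}\end{pmatrix},\qquad g_0=L\,V_0V_0^T,\quad g_i=V_iV_i^T .$$
Let $G_{ji}=V_j^TV_i$ for $0\leq i,j\leq n$. Then $G_{00}=I$, and $G_{0i}=G_{i0}=h_i^{1/2}$ for $i\geq1$. Each $\det G_{ji}$ is a polynomial in $M$ that does not vanish at $M=0$. So all $G_{ji}$ are invertible for large $M$. The operator $g_j$ sends the state $V_i\varphi$ to the state $V_jG_{ji}\varphi$. We regard the chain as moving on the pairs $(i,\varphi)$.

The planes $V_i\bC^2$ span $\bC^n$, so $\Lambda$ is invertible. An invariant subspace $E$ thus contains some $V_i\varphi\neq0$, and then also $V_0G_{0i}\varphi\neq0$. The subspace $\{\varphi:V_0\varphi\in E\}$ is preserved by all $G_{0i}G_{i0}=h_i$, which have no common eigenvector. So $E$ contains $V_0\bC^2$, hence all the planes, and the family is irreducible. It is proximal because $g_0g_1$ has range $V_0\bC^2$ and acts there as $Lh_1$.

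{\it The drift.} Divide a trajectory into rounds. A round starts at a pair $(0,\varphi)$, waits there, leaves for some label $i\geq1$, and ends at the next return to the label $0$. For unit $\varphi$,
$$\|g_iV_0\varphi\|^2=\|h_i\varphi\|^2+M^2(1+\n_i\cdot\rr)/2 .$$
So the law of the label $i$ does not depend on $L$, and tends uniformly to $(1+\n_i\cdot\rr)/n$ as $M\to\infty$. By (\ref{eq:drift}) we can fix $M$ so that $Y(h_i\varphi)-Y(\varphi)$ has mean at most $-1/20$ when $|r_2|\leq1/2$. By (\ref{eq:Y}), one step now changes $Y$ by at most a constant $c$, independent of $L$.

At any label $i\geq1$ the operator $g_0$ is selected with probability at least $1-\eta$, where $\eta\to0$ as $L\to\infty$. Let $J$ be the number of steps of the round between two non-zero labels. Its mean is at most $\eta/(1-\eta)$. If $J=0$, the round sends $\varphi$ to $h_i\varphi$. Otherwise its increment of $Y$ differs from that of $h_i$ by at most $c(J+2)+2c\leq5cJ$. We fix $L$ so that $5c\eta/(1-\eta)\leq1/40$.

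Let $Z$ be the compact set of states $V_0\varphi$ with $|r_2|\geq1/2$. We have shown that there is an integer $A\geq1$ such that, given the past, a round has mean duration at most $A$, and its mean increment of $Y$ is at most
$$-\tfrac1{40}+A\cdot{\bf 1}\{\text{the round starts in }Z\}.$$
Start at $(0,\varphi)$ with $r_2=1$, where $Y=0$. Since $Y\geq0$, on average at least $k/(40A)$ of the first $k$ rounds start in $Z$. These $k$ rounds last longer than $80A^2k$ steps with probability at most $1/(80A)$. So the mean number of visits to $Z$ in the first $80A^2k$ steps is at least $k/(80A)$. By (\ref{eq:KB}) some invariant measure has $\mu(Z)>0$, and $Z$ contains no real state. $\Box$

\subsection{No algorithm for the general case}
A finite family of matrices is {\it mortal} if some product of its members is zero. Paterson \cite{pat} proved that mortality of $3\times3$ integer matrices is undecidable.

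\begin{theorem}\label{th:undec}
No algorithm decides, given finitely many $10\times10$ integer matrices with $\Lambda$ invertible, whether their QIFS has a unique invariant measure.
\end{theorem}

\Proof Let $A_1,\dots,A_m$ be $3\times3$ integer matrices, and let $c$ be a positive integer with $c^2>m$. On the ten-dimensional space of pairs $(s,H)$, where $s\in\bC$ and $H$ is a $3\times3$ matrix with the Hilbert--Schmidt norm, put
$$g_i(s,H)=(s,\,cA_iH),\qquad g_{jl}(s,H)=(H_{jl},\,cH),$$
for $1\leq i\leq m$ and $1\leq j,l\leq3$. These operators have no common kernel, so $\Lambda$ is invertible. The state $e=(1,0)$ is absorbing, and $t(e)=m$. We show that $\delta_e$ is the only invariant measure exactly when the $A_i$ are mortal.

Suppose that a product of length $k$ vanishes. From any state one step can make $s\neq0$, and the vanishing product then leads to $e$. So $P_x(x_{k+1}=e)>0$ for all $x$. An invariant $\mu$ satisfies
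$$\mu(\{e\})=\mu(\{e\})+\int_{x\neq e}P_x(x_{k+1}=e)\,d\mu(x),$$
whence $\mu=\delta_e$.

Suppose that no product vanishes, and start at $x=(0,I)/\sqrt3$. A non-zero integer matrix has norm at least $1$, so $\|g_\alpha x\|^2\geq c^{2k}/3$ for every word of length $k$. Since $P_x(\alpha)\leq1$, (\ref{eq:P}) gives $W_k\geq c^{2k}/3$. So (\ref{eq:KB}) gives an invariant measure with $\int\log t\,d\mu\geq\log c^2>\log t(e)$. It differs from $\delta_e$. $\Box$

\medskip
The same proof works in dimension five if one uses the undecidability of mortality for $2\times2$ integer matrices, announced in \cite{qsdl}.

\section{Concluding Remarks}
\subsection{Relation with quantum trajectories}
Let $\Lambda=I$. Then $t\equiv1$, and (C) says that $D<1$. Benoist, Fraas, Pautrat and Pellegrini \cite[Sec.~3]{bfpp} derive this inequality from {\it purification}: there is no subspace of dimension at least two on which every $g_\alpha$ is a multiple of an isometry. Theorem \ref{th:crit} therefore contains their uniqueness and exponential convergence for finitely many outcomes. It extends these to an explicit open set of unbalanced families.

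An irreducible and proximal family purifies. Indeed, a rank one limit of normalized products, composed with a suitable $g_\alpha$, is non-zero on any given non-zero subspace. So the phenomena of Theorems \ref{th:tree} and \ref{th:pos} cannot occur for $\Lambda=I$.

Guivarc'h and Le Page \cite{glp} and Hautec{\oe}ur \cite{hau} study the linear operator $f\mapsto\sum\|g_ix\|^sf(w_i(x))$ without any condition on $\Lambda$. The associated Markov chain is obtained by a Doob transform with the leading eigenfunction. For $s=2$ and an irreducible family, this amounts to rescaling the operators and changing the scalar product so that they become balanced. Division by $t(x)$ gives a different chain. Theorem \ref{th:tree} shows that strong irreducibility and proximality, which suffice for their chain, do not suffice for this one.

\subsection{A short history of the problem}
The unbalanced probabilities appear in \cite{jad04} and, with unequal strengths, in \cite{jad06}. In \cite{jad04} they are then specialized to $\sum\n_i=0$, and the criterion of Barnsley, Demko, Elton and Geronimo \cite{bdeg} is checked numerically for the octahedron. Uniqueness for all non-collinear balanced configurations follows from \cite{bfpp}. Later work on the balanced case proved a spectral gap \cite{bhp}, classified the invariant measures without purification \cite{bps}, and treated imperfect detectors \cite{abbp}.

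Several of our tools are borrowed. The sums $D_k$ come from \cite{bfpp}, and the use of a small H\"older exponent goes back to Le Page \cite{lp}. The theorem of Ionescu-Tulcea and Marinescu was applied to quantum trajectories in \cite{bhp}. The tree in Theorem \ref{th:tree} is the classical ping-pong construction. The passage from a repelling set to a second invariant measure is the standard argument of stochastic persistence \cite{bs}. Mortality was used in \cite{tb} to prove undecidability for Lyapunov exponents.

\subsection{Some open problems}
Condition (C) is only sufficient, and we have verified it for all non-commuting positive families only in dimension two. The operators of Theorem \ref{th:pos} have rank two. We do not know whether an irreducible and proximal family of {\it invertible} positive operators can have several invariant measures. We also do not know whether uniqueness is decidable on the Bloch sphere, or for irreducible families.

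\end{document}
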